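\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm,a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Bounded solutions of KP-I]{Non-uniqueness of bounded solutions to the KP-I equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a nonzero smooth solution of the KP-I equation which vanishes for $t\le 0$ and is continuous in time with values in $C_0(\R^2)\cap L^p(\R^2)$ for every $p>6$. Thus the uniqueness of bounded solutions, known for the KdV equation, fails for KP-I, even among classical solutions that vanish at spatial infinity. Our solution is a uniform limit of solutions with finite Sobolev norms whose initial data tend to zero.
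\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns uniqueness for the Kadomtsev--Petviashvili equation with strong surface tension (KP-I),
\begin{equation}\label{KP}
(u_t+6uu_x+u_{xxx})_x-3u_{yy}=0,
\end{equation}
where $u(t,x,y)$ is real-valued and $(t,x,y)\in\R^3$. Equation \eqref{KP} is an integrable two-dimensional extension of the Korteweg--de Vries (KdV) equation. Many of its interesting solutions, such as line solitons and periodic waves, are bounded but not square integrable. We ask whether a bounded solution is determined by its initial datum.

The Cauchy theory of \eqref{KP} has been developed mainly in spaces based on $L^2$. Molinet, Saut and Tzvetkov \cite{MST1} showed that Picard iteration fails in anisotropic Sobolev spaces. Global well-posedness was proved for smoother data in \cite{MST2,Kenig}, and in the energy space by Ionescu, Kenig and Tataru \cite{IKT}. Localized perturbations of a fixed non-decaying solution were treated in \cite{MST3}. Guo and Molinet \cite{GM} proved that solutions are unique in $L^\infty(0,T;H^{s,0}(\R^2))$ for $s>3/4$, where $H^{s,0}$ denotes the Sobolev space with $s$ derivatives in $x$. Such uniqueness is called unconditional, after Kato \cite{Kato}. In all these results, the difference of the two solutions being compared is square integrable.

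For KdV no decay is needed: Chapouto, Killip and Vi\c{s}an \cite{CKV} proved that bounded distributional solutions are unique. The earlier counterexamples lie outside that class. The smooth ones of Cohen and Kappeler \cite{CK} are defined only in a narrow region around $\{t=0\}$, and those of Christ \cite{Christ} have negative Sobolev regularity. For the KP equations, Radu \cite{Radu} recently constructed non-unique singular solutions, for which the nonlinearity is defined through a generalized product.

For \eqref{KP} the question needs one precaution, because every function of $t$ alone is a solution. Vanishing at spatial infinity excludes this artefact, and it restores uniqueness for the linearized equation (Remark \ref{rem1}). We show that it does not do so for the nonlinear equation. Let $C_0(\R^2)$ be the space of continuous functions vanishing at infinity, with the supremum norm.

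\begin{theorem}\label{thm1}
Equation \eqref{KP} has a real-valued solution $u\in C^\infty(\R^3)$ such that:
\begin{enumerate}
\item $u(t)=0$ for $t\le0$, and $u(t)\ne0$ for every $t>0$;
\item $u\in C\big(\R;C_0(\R^2)\cap L^p(\R^2)\big)$ for every $p>6$.
\end{enumerate}
\end{theorem}

One cannot discard this solution by admitting only limits of regular solutions.

\begin{theorem}\label{thm2}
There are real-valued solutions $u^N\in C^\infty(\R^3)$ of \eqref{KP}, belonging to $L^\infty(0,T;H^{m,0}(\R^2))$ for all $m$ and $T$, such that
\[
u^N\longrightarrow u\quad\text{in } C\big([0,T];C_0(\R^2)\cap L^p(\R^2)\big)
\]
for all $T>0$ and $p>6$. In particular $u^N(0)\to0$ in $C_0\cap L^p$, whereas $u^N(t)$ does not tend to $0$ in $\mathcal D'(\R^2)$ for any $t>0$.
\end{theorem}

By the uniqueness theorem of \cite{GM} stated above, $u^N$ is the solution that the Sobolev theory attaches to $u^N(0)$. So the usual flow is discontinuous at the origin when the data carry the norm of $C_0\cap L^p$, even as a map into distributions.

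We start from the classical formula
\[
u=2\partial_x^2\log\tau,\qquad \tau=1+\int_x^\infty|\Psi|^2\,dx',
\]
where $\Psi$ solves two linear equations. This is the rank one case of the dressing method of Zakharov and Shabat \cite{ZS}; see also \cite{JT,LGZZ}. We take for $\Psi$ a sum of wave packets with frequencies $2^n$ and rapidly increasing masses. The $n$-th packet comes from $x=+\infty$ and crosses the origin at time $1/n$. As long as it lies to the right of a point, it adds a huge constant to $\tau$ there and hides the earlier packets. Hence $\tau\to\infty$ and $u\to0$ as $t\downarrow0$.

Using a linear solution that behaves wildly at infinity goes back to Tychonoff \cite{Ty}, and was done for KdV in \cite{CK}. The difficulty here is to keep $u$ bounded on the whole plane. We choose packets of length almost $4^n$, which compensates for the derivative falling on the interference between two of them. We then combine a pointwise bound of each packet by $\sqrt\tau$ with dispersion in the variable $y$.

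\begin{remark}\label{rem1}
Let $v\in C(\R;C_0(\R^2))$ solve the linearization of \eqref{KP} at zero, with $v(0)=0$. The spatial Fourier transform of $v(t)$ then vanishes on $\{\xi\neq0\}$. Being bounded, $v(t)$ is independent of $x$, and so $v=0$. Theorem \ref{thm1} is therefore a nonlinear effect.
\end{remark}

\begin{remark}
Our solution satisfies the zero-mass constraint $\int u\,dx=0$, as an improper integral. Indeed $u=\partial_x(2\tau_x/\tau)$, and $\tau_x/\tau$ vanishes at infinity by Section \ref{sec5}. Translations and the scaling $\lambda^2u(\lambda^3t,\lambda x,\lambda^2y)$ give a continuum of solutions with zero datum, arbitrarily small on any given time interval.
\end{remark}

\begin{remark}
We do not claim that the derivatives of $u$ are bounded, and we do not address $p\le6$. The positivity of $\tau$ is essential, so the proof does not apply to the KP-II equation.
\end{remark}

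\section{Preliminary}

We write $\jb X=(1+X^2)^{1/2}$. A time $T\ge1$ is fixed throughout, and $a\lesssim b$ means $a\le Cb$. Constants, including the exponent in a factor $n^C$, may depend on $T$ and on the number of derivatives or the Lebesgue exponent involved. They never depend on the indices $j,n,N$.

We first recall the exact solutions, with a proof for completeness.

\begin{lemma}\label{lem:exact}
Let $\Psi$ be a smooth function of $(t,y)$ with values in $\mathcal S(\R_x)$, satisfying
\begin{equation}\label{lin}
\Psi_y=i\Psi_{xx},\qquad \Psi_t=-4\Psi_{xxx}.
\end{equation}
Set $\tau=1+\int_x^\infty|\Psi|^2dx'$. Then
\begin{equation}\label{flux}
\tau_x=-|\Psi|^2,\qquad \tau_y=2\im(\bar\Psi\Psi_x),\qquad \tau_t=8\re(\bar\Psi\Psi_{xx})-4|\Psi_x|^2,
\end{equation}
and $u=2\partial_x^2\log\tau$ solves \eqref{KP}.
\end{lemma}

\begin{proof}
The formulas \eqref{flux} follow from \eqref{lin} by integration by parts. They give
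\[
\tau_{xt}+\tau_{xxxx}=6\re(\bar\Psi\Psi_{xxx}-\bar\Psi_x\Psi_{xx})=3\tau_{yy}
\]
and
\[
\tau_x(\tau_t+4\tau_{xxx})=12|\Psi|^2|\Psi_x|^2=3(\tau_{xx}^2+\tau_y^2).
\]
Hence $F=\log\tau$ satisfies
\begin{align*}
\tau^2(F_{xt}+F_{xxxx}+6F_{xx}^2-3F_{yy})
={}&\tau(\tau_{xt}+\tau_{xxxx}-3\tau_{yy})\\
&-\tau_x(\tau_t+4\tau_{xxx})+3(\tau_{xx}^2+\tau_y^2)=0.
\end{align*}
Dividing by $\tau^2$ and applying $2\partial_x^2$, we obtain \eqref{KP}.
\end{proof}

For $A\ge1$, let $\G_A$ be the set of $f\in C^\infty(\R)$ such that
\[
|f^{(m)}(X)|\le A^{m+1}(m!)^2e^{-|X|^{1/2}/A}\qquad (m\ge0,\ X\in\R).
\]
The union of these sets is the Gelfand--Shilov space $S^2_2$. It contains nonnegative bump functions with arbitrarily small support. The Fourier transform maps each $\G_A$ into some $\G_{A'}$; see \cite[Chapter IV]{GS}. Multiplication by $e^{ibX^2}$ does the same, uniformly for $|b|\le1$. This follows from the Leibniz rule and the bound
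\[
|\partial_X^me^{ibX^2}|\le C^m(|X|+\sqrt m)^m\le C_\varepsilon^{m+1}(m!)^2e^{\varepsilon|X|^{1/2}}\qquad(\varepsilon>0).
\]

The next lemma is a standard consequence of Markov's inequality. It bounds such a function at a point by its mass to the right of that point.

\begin{lemma}\label{lem:markov}
Let $f\in\G_A$, and let $d>m\ge0$ be integers. If $0\le\eta\le(8eAd^3)^{-1}$, then for all $X\in\R$,
\[
|f^{(m)}(X)|\le C(A,m)\,d^{3m+2}\big(\|f\|_{L^2(X+\eta,\infty)}+e^{-d}\big).
\]
\end{lemma}

\begin{proof}
Put $r=(eAd)^{-1}$ and $I=[X,X+r]$. Let $P$ be the Taylor polynomial of $f$ at $X$ of degree $d-1$. On $I$ we have $|f-P|\le A^{d+1}d!\,r^d\le Ae^{-d}$.

Set $S=\max_I|P|$. Markov's inequality gives $\max_I|P'|\le2d^2r^{-1}S$. Thus $|P|\ge S/2$ on a subinterval of $I$ of length $r/(4d^2)$. Since $\eta\le r/(8d^2)$, at least half of this subinterval lies to the right of $X+\eta$. Therefore
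\[
S\le Cdr^{-1/2}\|P\|_{L^2(X+\eta,X+r)}\le C(A)\,d^2\big(\|f\|_{L^2(X+\eta,\infty)}+e^{-d}\big).
\]
Finally $|f^{(m)}(X)|=|P^{(m)}(X)|\le(2d^2/r)^mS$, again by Markov's inequality.
\end{proof}

\section{Estimates on the wave packets}

Fix $g\in S_2^2$ supported in $[-1,1]$, with $\|g\|_{L^2}=1$. For $n\ge n_0$, set
\[
k_n=2^n,\qquad \ell_n=4^nn^{-8},\qquad t_n=1/n,\qquad a_n=e^{n^2}.
\]
Here $n_0\ge16$ is an absolute constant, fixed in Proposition \ref{prop:lower}. Note that $\ell_n\ge1$. Define
\[
\psi_n(t,x,y)=\Big(\frac{\ell_n}{2\pi}\Big)^{1/2}\int_\R
e^{i(\xi x-\xi^2y+4\xi^3t-12k_n^2t_n\xi)}\,g\big(\ell_n(\xi-k_n)\big)\,d\xi,
\qquad \Psi_n=a_n\psi_n .
\]
Each $\psi_n$ solves \eqref{lin} and has norm one in $L^2_x$. Its center $x_n$ and its width $w_n$ are
\[
x_n=12k_n^2(t_n-t)+2k_ny,\qquad w_n=\ell_n\max(1,|s_n|),\qquad\text{where }\ s_n=\frac{y-12k_nt}{\ell_n^2}.
\]
We also set
\[
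X_n=\frac{x-x_n}{w_n},\qquad \Lambda_n=\ell_n(\partial_x-ik_n).
\]

\begin{lemma}\label{lem:profile}
There is $A=A(T)$ with the following property. For all $n\ge n_0$, $t\in[0,T]$ and $y\in\R$, there is $f=f_{n,t,y}\in\G_A$ with $\|f\|_{L^2}=1$ such that $|\psi_n|=w_n^{-1/2}|f(X_n)|$ and
\begin{equation}\label{profile}
|\Lambda_n^m\psi_n|\lesssim w_n^{-1/2}\jb{X_n}^m\sum_{i=0}^m|f^{(i)}(X_n)|\qquad(m\ge0).
\end{equation}
\end{lemma}

\begin{proof}
We omit the index $n$ and substitute $\xi=k+\kappa/\ell$. Up to a unimodular factor independent of $x$,
\[
\psi=\ell^{-1/2}e^{ikx}\,\Phi\Big(\frac{x-x_n}{\ell}\Big),\qquad
\Phi(Z)=\frac1{\sqrt{2\pi}}\int e^{i\kappa Z-is\kappa^2}e^{4it\kappa^3/\ell^3}g(\kappa)\,d\kappa .
\]
The functions $e^{-is\kappa^2}e^{4it\kappa^3/\ell^3}g$ with $|s|\le1$ lie in a fixed $\G_A$. So for $|s|\le1$ we take $f=\Phi$, and $\Lambda$ acts on $f$ as $\partial_X$.

For $|s|>1$, let $\Phi_0$ be the function $\Phi$ with $s$ replaced by $0$. The formula for the Schr\"odinger kernel gives
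\[
\Phi(Z)=(4\pi is)^{-1/2}e^{iZ^2/4s}\int e^{-iZZ'/2s}\,e^{iZ'^2/4s}\Phi_0(Z')\,dZ'.
\]
Thus $\Phi(Z)=|s|^{-1/2}e^{iZ^2/4s}f(Z/|s|)$, where $f$ lies in a fixed $\G_A$. Now $\Lambda$ acts on $f$ as $|s|^{-1}\partial_X+\frac i2\operatorname{sgn}(s)X$. This proves \eqref{profile} in both cases.
\end{proof}

We record three consequences. First, the decay $e^{-|X|^{1/2}/A}$ beats $a_n$ once $|X|\ge n^5$, so
\begin{equation}\label{tail}
|\Lambda_n^m\Psi_n|\lesssim e^{-n^2}w_n^{-1/2}\jb{X_n}^{-2}\qquad\text{if }|X_n|\ge n^5 .
\end{equation}
Second, for $n\ge n_1$ with $n_1=n_1(T)$ large,
\begin{equation}\label{right}
\int_{x+1}^\infty|\psi_n|^2dx'\ge\frac12\qquad\text{if }X_n\le-n^5 .
\end{equation}
Third, let $Q_n=\{|x|\le2^n,\ |y|\le2^{n/2}\}$. Increasing $n_1$ if necessary, we have for $n\ge n_1$ and $t\in[0,T]$,
\begin{equation}\label{box}
w_n=\ell_n\quad\text{and}\quad |X_n-12n^8(t-t_n)|\le1\qquad\text{on }Q_{n+1}.
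\end{equation}

\section{Estimates on the tau function}

For $n_0\le N\le\infty$ we define
\[
\Psi^N=\sum_{n=n_0}^N\Psi_n,\qquad \tau^N=1+\int_x^\infty|\Psi^N|^2dx',\qquad u^N=2\partial_x^2\log\tau^N .
\]
For finite $N$, Lemma \ref{lem:exact} shows that $u^N$ is a smooth solution of \eqref{KP} on $\R^3$. The case $N=\infty$ is always understood with $t>0$.

\begin{lemma}\label{lem:conv}
As $N\to\infty$, the functions $\Psi^N$, $\tau^N$ and $u^N$ converge in $C^\infty_{\rm loc}(\{t>0\})$ to $\Psi^\infty$, $\tau^\infty$ and $u^\infty$. In particular, $u^\infty$ solves \eqref{KP} and $\tau^\infty$ satisfies \eqref{flux} for $t>0$.
\end{lemma}

\begin{proof}
Fix $x_0$, and let $(t,y)$ range in a compact subset of $(0,T]\times\R$. By \eqref{box}, for large $n$ we have $w_n=\ell_n$ and $X_n\ge n^5$ at $x=x_0$, hence for all $x\ge x_0$. Then \eqref{tail} gives
\[
\|\partial_x^m\Psi_n\|_{L^2(x_0,\infty)}\lesssim 2^{mn}e^{-n^2}.
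\]
So the series converges in every $H^m(x_0,\infty)$, uniformly in $(t,y)$. Derivatives in $t$ and $y$ are handled by \eqref{lin} and \eqref{flux}. Since $\tau^N\ge1$, the convergence of $u^N$ follows.
\end{proof}

The next estimate says that different packets cannot cancel in $\tau^N$.

\begin{proposition}\label{prop:lower}
If the absolute constant $n_0$ is large enough, then for all $n_0\le N\le\infty$,
\begin{equation}\label{lower}
\tau^N\ge\frac12+\sum_{n=n_0}^Na_n^2\int_{x+1}^\infty|\psi_n|^2dx' .
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:conv} we may assume $N<\infty$. Fix a nonnegative $\chi\in S_2^2$, supported in $[0,1]$ and of integral one. Put $\zeta(x')=\int_{-\infty}^{x'-x}\chi$. Then
\[
\mathbf 1_{[x+1,\infty)}\le\zeta\le\mathbf 1_{[x,\infty)},\qquad |\widehat{\zeta'}(\xi)|\le Ce^{-c|\xi|^{1/2}} .
\]

Let $j<n$. The Fourier transform of $\psi_j\bar\psi_n$ in $x$ is supported in $\{|\xi|\ge2^{n-2}\}$, and its $L^1$ norm is bounded by an absolute constant. The same is then true of the Schwartz function $H(x')=\int_{x'}^\infty\psi_j\bar\psi_n$. Integrating by parts and using Plancherel's theorem, we get
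\[
\Big|\int\zeta\,\psi_j\bar\psi_n\,dx'\Big|=\Big|\int\zeta'H\,dx'\Big|\le Ce^{-c2^{n/2}},
\]
with absolute constants. We now expand the square in $\tau^N\ge1+\int\zeta|\Psi^N|^2dx'$. The off-diagonal terms contribute at most $C\sum_{n>n_0}ne^{2n^2-c2^{n/2}}$ in absolute value. This is less than $1/2$ for large $n_0$.
\end{proof}

Combining \eqref{lower} with \eqref{right}, we find that for $n_1\le n\le N$,
\begin{equation}\label{mask}
\tau^N\ge a_n^2/2\qquad\text{if }X_n\le-n^5 .
\end{equation}
We can also bound each packet by $\sqrt{\tau^N}$, losing only a power of $n$ in place of the factor $a_n$.

\begin{proposition}\label{prop:point}
For $n_0\le n\le N\le\infty$, $m\ge0$ and $t\in[0,T]$,
\begin{equation}\label{point}
|\Lambda_n^m\Psi_n|\lesssim n^C\,w_n^{-1/2}\jb{X_n}^{-2}\sqrt{\tau^N}.
\end{equation}
\end{proposition}

\begin{proof}
Since $\tau^N\ge1$, this follows from \eqref{tail} when $|X_n|\ge n^5$, and from Lemma \ref{lem:profile} when $n$ is bounded. So let $n$ be large and $|X_n|\le n^5$.

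We apply Lemma \ref{lem:markov} to the profile $f$ of Lemma \ref{lem:profile}, with $d=n^2$ and $\eta=1/w_n$. This is allowed because $\eta\le n^84^{-n}$. We have $a_ne^{-d}=1$ and
\[
\|f\|^2_{L^2(X_n+\eta,\infty)}=\int_{x+1}^\infty|\psi_n|^2dx' .
\]
Hence \eqref{lower} yields $a_n|f^{(i)}(X_n)|\lesssim n^C\sqrt{\tau^N}$ for $i\le m$. We conclude by \eqref{profile}, absorbing the powers of $\jb{X_n}$ into $n^C$.
\end{proof}

\section{Uniform estimates on the solutions}\label{sec5}

In this section $t\in[0,T]$, and we omit the superscript $N$ from $\Psi$ and $\tau$. For $n_0\le j<n\le N$, set
\[
\alpha_n=\frac{|\Psi_n|+|(\partial_x-ik_n)\Psi_n|}{\sqrt\tau},\qquad
\alpha=\sum_n\alpha_n,\qquad \beta_{jn}=k_n\alpha_j\alpha_n .
\]
We have $u^N=2\tau_{xx}/\tau-2(\tau_x/\tau)^2$ and $|\tau_x|/\tau\le\alpha^2$. In $\tau_{xx}=-2\re(\bar\Psi\Psi_x)$ we write
\[
\Psi_x=\sum_n(\partial_x-ik_n)\Psi_n+i\sum_nk_n\Psi_n .
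\]
The diagonal terms $ik_n|\Psi_n|^2$ have zero real part. Therefore
\begin{equation}\label{ubound}
|u^N|\lesssim\alpha^2+\alpha^4+\sum_{j<n}\beta_{jn}.
\end{equation}
By \eqref{point} and $w_n\ge\ell_n=4^nn^{-8}$,
\begin{equation}\label{alpha}
\alpha_n\lesssim n^Cw_n^{-1/2}\jb{X_n}^{-2}\lesssim n^C2^{-n},\qquad\text{so that}\qquad \beta_{jn}\lesssim n^C\alpha_j .
\end{equation}
The last bound is not summable in $n$. The next proposition provides the missing decay.

\begin{proposition}\label{prop:beat}
For $n_0\le j<n\le N$ we have $\beta_{jn}\lesssim n^C2^{-n/10}$ on $[0,T]\times\R^2$.
\end{proposition}

\begin{proof}
By \eqref{alpha}, we may assume that $n$ is large and $j<n/10$. Then $k_j\le2^{n/10}$ and $\ell_j\le2^{n/5}$. We distinguish four regions.

\smallskip
\noindent$\bullet$ \emph{The region $|X_n|\ge n^5$.} Here \eqref{tail} gives $k_n\alpha_n\lesssim2^ne^{-n^2}$, and $\alpha_j\lesssim1$.

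\smallskip
\noindent$\bullet$ \emph{The region $|y|\ge2^{n/2}$.} The $j$-th packet has dispersed:
\[
w_j\ge\frac{|y|-12k_jT}{\ell_j}\gtrsim2^{3n/10}.
\]
Hence $\alpha_j\lesssim n^C2^{-3n/20}$.

\smallskip
\noindent$\bullet$ \emph{The region $|y|\le2^{n/2}$, $|x|\ge2^n$.} Now $w_j\lesssim2^{n/2}$ and $|x_j|\lesssim2^{3n/5}$. Thus $|X_j|\gtrsim2^{n/2}$, and $\alpha_j\lesssim n^C2^{-n}$.

\smallskip
\noindent$\bullet$ \emph{The region $(x,y)\in Q_n$, $|X_n|\le n^5$.} By \eqref{box}, $|t-t_n|\le n^{-3}$. Since $t_{n-1}-t_n\ge n^{-2}$, applying \eqref{box} with index $n-1$ gives $X_{n-1}\le-(n-1)^5$. So \eqref{mask} yields $\tau\ge a_{n-1}^2/2$. By Lemma \ref{lem:profile}, $\alpha_j\lesssim a_j/a_{n-1}\lesssim2^{-n}$.

\smallskip
These regions cover everything. In the last three we conclude with $\beta_{jn}\lesssim n^C\alpha_j$.
\end{proof}

\begin{proposition}\label{prop:unif}
The following statements hold.
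\begin{enumerate}
\item For $6<p\le\infty$, the norm $\|u^N(t)\|_{L^p}$ is bounded uniformly in $N\le\infty$ and $t\in[0,T]$.
\item $u^N(t,x,y)\to0$ as $|x|+|y|\to\infty$, uniformly in $N\le\infty$ and $t\in[0,T]$.
\item $\|u^N(t)\|_{L^\infty}\to0$ as $t\downarrow0$ and $N\to\infty$, the value $N=\infty$ included.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{alpha} and Proposition \ref{prop:beat}, the series $\sum\alpha_n$ and $\sum_{j<n}\beta_{jn}$ are dominated by convergent numerical series independent of $N$. With \eqref{ubound}, this proves (1) for $p=\infty$.

For $6<p<\infty$, \eqref{alpha} gives
\[
\|\alpha_n(t)\|_{L^p}^p\lesssim n^C\int_\R w_n^{1-p/2}dy\lesssim n^C\ell_n^{3-p/2}.
\]
So $\alpha$ is bounded in $L^p$, and $\|\beta_{jn}(t)\|_{L^q}\lesssim n^C$ for each $q>6$. Choose $6<q<p$ and interpolate with Proposition \ref{prop:beat}. We get $\|\beta_{jn}(t)\|_{L^p}\lesssim n^C2^{-\theta n}$ for some $\theta>0$, and (1) follows.

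By the domination of the series and the bound $\beta_{jn}\lesssim n^C\alpha_j$, it suffices to prove (2) and (3) with $u^N$ replaced by a fixed $\alpha_j$. For (2), note that $w_j^{-1/2}\jb{X_j}^{-2}$ tends to zero at infinity, uniformly for $t\in[0,T]$.

For (3), we may therefore work on a compact set $K$. Take $n$ so large that $K\subset Q_{n+1}$. If $t\le t_n/2$ and $N\ge n$, then $X_n\le-n^5$ on $K$ by \eqref{box}. Hence \eqref{mask} gives $\alpha_j\lesssim a_j/a_n$ on $K$. Since $n$ is arbitrarily large, this proves (3).
\end{proof}

\section{Passage to the limit}

We define
\[
u=u^\infty\quad\text{for }t>0,\qquad u=0\quad\text{for }t\le0 .
\]

\subsection{Convergence and continuity in time}
Lemma \ref{lem:conv} and Proposition \ref{prop:unif}(2) show that $u^N\to u$ uniformly on $[\delta,T]\times\R^2$ for every $\delta>0$. By Proposition \ref{prop:unif}(3), the convergence is uniform on $[0,T]\times\R^2$.

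Each $u^N$ with $N<\infty$ is continuous and vanishes at infinity uniformly in $t\in[0,T]$, so $u^N\in C([0,T];C_0)$. Interpolating with the uniform $L^q$ bound for some $6<q<p$, we obtain
\[
u^N\to u\quad\text{in }C\big([0,T];C_0\cap L^p\big).
\]
Since $T$ is arbitrary, this proves Theorem \ref{thm1}(2) and the convergence in Theorem \ref{thm2}.

\subsection{The limit is not zero}
Suppose that $u(t,\cdot,y)=0$ for some $t>0$ and some $y$. Then $\log\tau^\infty(t,\cdot,y)$ is affine. It tends to $0$ as $x\to+\infty$, so $\tau^\infty(t,\cdot,y)\equiv1$. But \eqref{lower} gives $\liminf_{x\to-\infty}\tau^\infty\ge a_{n_0}^2>1$, a contradiction. This proves Theorem \ref{thm1}(1).

\subsection{Sobolev regularity of the approximations}
Fix $N<\infty$ and put $\rho=|\Psi^N|^2$. Here the constants may depend on $N$. The functions $\Psi^N(t,\cdot,y)$ with $t\in[0,T]$ and $|y|\le1$ form a bounded set in $\mathcal S(\R)$. For $|y|\ge1$, the formula for the Schr\"odinger kernel gives $\rho=|y|^{-1}|F_{t,y}(x/y)|^2$, with $F_{t,y}$ bounded in $\mathcal S(\R)$. Consequently
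\[
\|\partial_x^i\rho\|_{L^2_x}\lesssim\jb y^{-1/2-i},\qquad \|\partial_x^i\rho\|_{L^\infty_x}\lesssim\jb y^{-1-i}.
\]
Now $\partial_x^mu^N$ is a linear combination of $\partial_x^{m+1}\rho/\tau^N$ and of products of at least two factors $\partial_x^i\rho/\tau^N$. As $\tau^N\ge1$, we get $\|\partial_x^mu^N\|_{L^2_x}\lesssim\jb y^{-3/2}$. Thus $u^N\in L^\infty(0,T;H^{m,0})$.

It remains to show that $u$ is smooth across $t=0$.

\section{Smoothness at the initial time}

In this section $\Psi=\Psi^\infty$ and $\tau=\tau^\infty$. The symbol $\partial^\gamma$ denotes a derivative in $(t,x,y)$.

\begin{proposition}\label{prop:flat}
Let $K\subset\R^2$ be compact. For every $\gamma$ and all small $t>0$,
\[
\sup_K|\partial^\gamma u(t)|\le C(K,\gamma)\,2^{-1/t}.
\]
\end{proposition}

\begin{proof}
All estimates below are on $K$, with constants depending on $K$. Choose $n$ such that $t_n$ is closest to $t$. Then $|n-1/t|\le1$, and $|t-t_j|\ge1/(4j^2)$ for all $j\ne n$.

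\smallskip
\noindent$\bullet$ \emph{Reduction to one packet.} By \eqref{box}, we have $|X_j|\ge j^5$ for every $j\neq n$ beyond an index that depends only on $K$. So \eqref{tail} shows that each $x$-derivative of $\Psi-\Psi_n$ is bounded uniformly in $t$. Moreover $X_{n-1}\le-(n-1)^5$, so that $\tau\ge a_{n-1}^2/2$ by \eqref{mask}.

Let $M=\int_x^\infty|\Psi_n|^2dx'$ and $\gamma\ne0$. By \eqref{lin} and \eqref{flux}, $\partial^\gamma\tau$ is a sesquilinear expression, with constant coefficients, in the $x$-derivatives of $\Psi$. The derivative $\partial^\gamma M$ is the same expression in $\Psi_n$. Since $|\partial_x^m\Psi_n|\lesssim2^{Cn}\sqrt\tau$ by \eqref{point}, we obtain
\begin{equation}\label{reduce}
\frac{|\partial^\gamma\tau-\partial^\gamma M|}{\tau}\lesssim\frac{2^{Cn}}{\sqrt\tau}\lesssim 2^{Cn}e^{-(n-1)^2}.
\end{equation}

\smallskip
\noindent$\bullet$ \emph{Contribution of the $n$-th packet.} Write $k=k_n$, $\ell=\ell_n$ and $\varphi=e^{-i(kx-k^2y+4k^3t)}\Psi_n$. Then \eqref{point} gives
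\begin{equation}\label{phi}
|(\ell\partial_x)^m\varphi|\lesssim n^C\ell^{-1/2}\sqrt\tau ,
\end{equation}
and \eqref{lin} becomes
\[
\varphi_y=i\varphi_{xx}-2k\varphi_x,\qquad \varphi_t=-4\varphi_{xxx}-12ik\varphi_{xx}+12k^2\varphi_x .
\]
Since $k^2=n^8\ell$, each of $\partial_t,\partial_x,\partial_y$ acts on $\varphi$ as a polynomial in $\ell\partial_x$ with coefficients $O(n^8)$. Furthermore,
\begin{gather*}
M_x=-|\varphi|^2,\qquad M_y=2k|\varphi|^2+2\im(\bar\varphi\varphi_x),\\
M_t=-12k^2|\varphi|^2-24k\im(\bar\varphi\varphi_x)+8\re(\bar\varphi\varphi_{xx})-4|\varphi_x|^2 .
\end{gather*}
Together with \eqref{phi}, these identities give
\[
|\partial^\gamma M|\lesssim n^C\tau\quad(\gamma\ne0),\qquad |\partial^\gamma\partial_xM|\lesssim n^C\ell^{-1}\tau\quad(\text{all }\gamma).
\]
By \eqref{reduce}, the same bounds hold for $\partial^\gamma\tau$ and $\partial^\gamma\partial_x\tau$.

\smallskip
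Finally, $\partial^\gamma u=2\partial^\gamma\partial_x^2\log\tau$ is a linear combination of products of factors $\partial^{\gamma'}\tau/\tau$ with $\gamma'\ne0$. In each product, at least one factor contains an $x$-derivative. Therefore
\[
|\partial^\gamma u|\lesssim n^C\ell_n^{-1}\lesssim2^{-n}\lesssim2^{-1/t}.\qedhere
\]
\end{proof}

By Proposition \ref{prop:flat}, all derivatives of $u$ tend to zero locally uniformly as $t\downarrow0$. Hence $u\in C^\infty(\R^3)$. It solves \eqref{KP} for $t\ne0$, and so everywhere by continuity. This completes the proofs of Theorems \ref{thm1} and \ref{thm2}.

\end{document}
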